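\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\jcb}{\mathrm{jcb}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\title[Tensor powers of bilinear forms on C$^*$-algebras]{A one-term Effros-Ruan inequality for tensor powers of bilinear forms on C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup and Musat proved that a bilinear form $u$ on C$^*$-algebras is jointly completely bounded exactly when it satisfies the two-term inequality conjectured by Effros and Ruan. Unlike Grothendieck's original inequality, this one does not pass to tensor products. We find the inequality that does. We show that for arbitrary C$^*$-algebras, $\lim_n\|u^{\otimes n}\|_{\jcb}^{1/n}$ is equal to the least constant $\kappa$ for which there are $\theta\in[0,1]$ and states $f_1,f_2,g_1,g_2$ such that
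\[
|u(a,b)|\leq \kappa\,\big\|f_1^{\frac{1-\theta}2}af_2^{\frac\theta2}\big\|_2\,\big\|g_2^{\frac\theta2}bg_1^{\frac{1-\theta}2}\big\|_2 .
\]
Moreover, these inequalities, one for each $\theta$, describe all maximal classes of jointly completely contractive forms that are closed under tensor products. Applications include the exact parallel repetition rate of every rank-one quantum game. The proof combines the Haagerup-Musat theorem with relative modular theory and a convexity argument.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's theorem \cite{Gro} states that a bounded bilinear form $u$ on $C(K_1)\times C(K_2)$ satisfies
\begin{equation}\label{eq:GT}
|u(a,b)|\leq \kappa\,\|a\|_{L_2(\mu_1)}\|b\|_{L_2(\mu_2)}
\end{equation}
for suitable probability measures $\mu_1,\mu_2$ and some $\kappa\leq K_G\|u\|$. Since one can take products of measures, the best constant in \eqref{eq:GT} is multiplicative under tensor products of forms. Consequently it equals $\lim_n\|u^{\otimes n}\|^{1/n}$. In this formulation the theorem is an identity, and $K_G$ has disappeared. Aubrun and M\"uller-Hermes \cite{AM} proved a corresponding identity for all Banach spaces, with the injective norm on the tensor powers. For non-commutative C$^*$-algebras the injective norm is not a C$^*$-norm, and the behavior of tensor powers is a different problem.

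Grothendieck's theorem was extended to C$^*$-algebras by Pisier \cite{Pi1} and Haagerup \cite{Ha}. We recall its operator space version. Let $u:A\times B\to\mathbb C$ be a bilinear form on C$^*$-algebras, and define $u_m:M_m(A)\times M_m(B)\to M_m\otimes M_m$ by $u_m(a\otimes c,b\otimes d)=u(a,b)\,c\otimes d$. The form $u$ is \emph{jointly completely bounded} if
\[
\|u\|_{\jcb}:=\sup_m\|u_m\|<\infty .
\]
The following statement was conjectured by Effros and Ruan \cite{ER}. Pisier and Shlyakhtenko \cite{PS} proved it up to a constant when one of the algebras is exact, and Haagerup and Musat \cite{HM} proved it in general (see also \cite{RV1}). If $\|u\|_{\jcb}\leq1$, then there are states $f_1,f_2$ on $A$ and $g_1,g_2$ on $B$ with
\begin{equation}\label{eq:ER}
|u(a,b)|\leq f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}+f_2(a^*a)^{1/2}g_2(bb^*)^{1/2},\qquad a\in A,\ b\in B .
\end{equation}
The natural operator-valued and trilinear extensions of this theorem are false \cite{AJP,BP}.

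Given a second form $v:A'\times B'\to\mathbb C$, we regard $u\otimes v$ as a form on $(A\otimes_{\min}A')\times(B\otimes_{\min}B')$. If it is unbounded on the algebraic tensor products, all its norms are understood to be infinite. Each of the two terms in \eqref{eq:ER} behaves well under this operation, but their sum does not. For example, the forms
\begin{equation}\label{eq:rc}
r_k(a,b):=(ab)_{11},\qquad c_k(a,b):=(ba)_{11},\qquad a,b\in M_k,
\end{equation}
have $\|r_k\|_{\jcb}=\|c_k\|_{\jcb}=1$, while $\|r_k\otimes c_k\|_{\jcb}=k$. This phenomenon was used by Cooney, Junge, Palazuelos and P\'erez-Garc\'ia \cite{CJPP} to show that $\|u\otimes u\|_{\jcb}/\|u\|_{\jcb}^2$ can be arbitrarily large. Thus the best constant in the Effros-Ruan inequality gives no upper bound for
\begin{equation}\label{eq:rho}
\rho(u):=\lim_{n\to\infty}\|u^{\otimes n}\|_{\jcb}^{1/n}=\sup_{n}\|u^{\otimes n}\|_{\jcb}^{1/n}\in[0,\infty].
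\end{equation}
(The limit exists and equals the supremum, because $\|u\otimes v\|_{\jcb}\geq\|u\|_{\jcb}\|v\|_{\jcb}$.)

Our main result computes $\rho(u)$ exactly, in terms of a single copy of $u$. We identify a positive functional on $A$ with its density in Haagerup's space $L_1(A^{**})$, and we set $f^0:=1$. For $0\leq\theta\leq1$, let $\|u\|_\theta$ be the least $\kappa\in[0,\infty]$ for which there are states $f_1,f_2$ on $A$ and $g_1,g_2$ on $B$ such that
\begin{equation}\label{eq:main}
|u(a,b)|\leq \kappa\,\big\|f_1^{\frac{1-\theta}2}af_2^{\frac\theta2}\big\|_2\,\big\|g_2^{\frac\theta2}bg_1^{\frac{1-\theta}2}\big\|_2,\qquad a\in A,\ b\in B .
\end{equation}
For matrix algebras the states are density matrices and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The values $\theta=0$ and $\theta=1$ give the first and the second term of \eqref{eq:ER}. Hence $\|u\|_0$ and $\|u\|_1$ are the Christensen-Sinclair norms $\|u\|_{\cb}$ and $\|u^t\|_{\cb}$, where $u^t(b,a):=u(a,b)$.

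\begin{theorem}\label{th:main}
Let $A$ and $B$ be C$^*$-algebras, and let $u:A\times B\to\mathbb C$ be a bounded bilinear form. Then
\[
\lim_{n\to\infty}\|u^{\otimes n}\|_{\jcb}^{1/n}=\min_{0\leq\theta\leq1}\|u\|_\theta .
\]
\end{theorem}

This is a consequence of the following result, in which one value of $\theta$ serves a whole family of forms.

\begin{theorem}\label{th:family}
Let $\mathcal U$ be a family of bilinear forms, each defined on some pair of C$^*$-algebras. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $\|u_1\otimes\cdots\otimes u_n\|_{\jcb}\leq1$ for all $n\geq1$ and all $u_1,\ldots,u_n\in\mathcal U$, repetitions being allowed.
\item[$(ii)$] There is $\theta\in[0,1]$ such that $\|u\|_\theta\leq1$ for all $u\in\mathcal U$.
\end{enumerate}
\end{theorem}

No value of $\theta$ can be left out (Example \ref{ex:all}). Hence the maximal classes of jointly completely contractive forms that are closed under tensor products are parametrized by $[0,1]$. In finite dimensions we also show that the $\|\cdot\|_\theta$ are the only multiplicative norms lying between $\|u\|_{\jcb}$ and $\max\{\|u\|_{\cb},\|u^t\|_{\cb}\}$ (Proposition \ref{pr:unique}).

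The value $\theta=1/2$ appears whenever the problem has a symmetry. Junge \cite{Ju} showed that the natural little Grothendieck inequality for maps into the operator Hilbert space $OH$ fails by a logarithmic factor. We prove that it becomes an identity for tensor powers (Corollary \ref{co:OH}). For Hermitian forms we get $\rho(u)=\|u\|_{1/2}$, and the ordinary norms of the tensor powers grow at this same rate. The equality of the two growth rates holds in any number of variables (Proposition \ref{pr:multi}), although for trilinear forms the two norms are inequivalent even on commutative algebras \cite{PWPVJ}. The consequences for quantum games are collected in Corollary \ref{co:games}.

Our results have two limitations. They use the Haagerup-Musat theorem and do not give a new proof of it. They also concern C$^*$-algebras only: we have not been able to compute $\rho(u)$ for forms on arbitrary operator spaces. For non-commutative $L_p$-spaces we refer to \cite{PX}, and for modular theory to \cite{Ta}.

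\section{Proof of the main theorems}

All C$^*$-algebras are assumed to be non-zero. We write $Q(A)$ for the weak$^*$-compact convex set of positive functionals on $A$ of norm at most one. We will use Fan's minimax theorem \cite{Fa} in the following form. If $K$ is compact and convex, $C$ is convex, and $F:K\times C\to\mathbb R$ is concave and upper semicontinuous in the first variable and convex in the second, then $\max_K\inf_CF=\inf_C\max_KF$.

Let $M$ be a von Neumann algebra and let $\varphi,\psi\in M_*^+$. For $x\in M$, $0\leq\theta\leq1$ and $t>0$, put
\begin{align*}
|x|_{\theta,\varphi,\psi}&:=\big\|\varphi^{\frac{1-\theta}2}x\psi^{\frac\theta2}\big\|_2,\\
K_t(x;\varphi,\psi)&:=\inf\{\varphi(yy^*)+t\,\psi(z^*z):\ y,z\in M,\ x=y+z\}.
\end{align*}
The functionals are dropped from the notation when they are clear from the context. The first lemma is known; it goes back to Pusz and Woronowicz \cite{PW} and Kosaki \cite{Ko}. We recall the argument.

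\begin{lemma}\label{le:K}
Let $0<\theta<1$, $t>0$ and $x\in M$. Then
\begin{equation}\label{eq:K1}
t^{-\theta}K_t(x)\leq|x|_\theta^2\leq\varphi(xx^*)^{1-\theta}\psi(x^*x)^\theta
\end{equation}
and
\begin{equation}\label{eq:K2}
|x|_\theta^2=\frac{\sin\pi\theta}{\pi}\int_0^\infty K_s(x)\,s^{-\theta-1}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be the supports of $\varphi$ and $\psi$, and let $\Delta$ be the relative modular operator on $eL_2(M)e'$. Recall that $eM\psi^{1/2}$ is a core for $\Delta^{1/2}$, and that for $y\in M$,
\[
\Delta^{1/2}(ey\psi^{1/2})=\varphi^{1/2}ye',\qquad
\Delta^{\frac{1-\theta}2}(ey\psi^{1/2})=\varphi^{\frac{1-\theta}2}y\psi^{\frac\theta2}.
\]
Set $\xi:=ex\psi^{1/2}$, and let $\mu$ be the spectral measure of $\Delta$ associated with $\xi$. Then
\[
|x|_\theta^2=\int\lambda^{1-\theta}\,d\mu(\lambda),\qquad \int\lambda\,d\mu(\lambda)\leq\varphi(xx^*),\qquad\int d\mu\leq\psi(x^*x).
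\]
H\"older's inequality gives the second inequality in \eqref{eq:K1}. If $x=y+z$ and $\zeta:=ey\psi^{1/2}$, then
\[
\varphi(yy^*)+t\,\psi(z^*z)\geq\|\Delta^{1/2}\zeta\|^2+t\|\xi-\zeta\|^2 .
\]
Replacing $y$ by $eye'+(1-e)x$ leaves $\zeta$ unchanged and turns this into an equality. By the core property and the spectral theorem,
\[
K_t(x)=\inf_{\zeta\in D(\Delta^{1/2})}\big(\|\Delta^{1/2}\zeta\|^2+t\|\xi-\zeta\|^2\big)=\int\frac{t\lambda}{t+\lambda}\,d\mu(\lambda).
\]
The remaining assertions follow from
\[
\frac{t\lambda}{t+\lambda}\leq t^\theta\lambda^{1-\theta},\qquad
\int_0^\infty\frac{s\lambda}{s+\lambda}\,s^{-\theta-1}\,ds=\frac{\pi}{\sin\pi\theta}\,\lambda^{1-\theta}.\qedhere
\]
\end{proof}

Suppose that $x$ belongs to a $\sigma$-weakly dense C$^*$-subalgebra $A$ of $M$. By Kaplansky's density theorem, the infimum defining $K_t(x)$ may be taken over $y,z\in A$. By \eqref{eq:K2}, $|x|_{\theta,\varphi,\psi}$ therefore depends only on the restrictions of $\varphi$ and $\psi$ to $A$, and it may equally well be computed in $A^{**}$.

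\begin{lemma}\label{le:props}
Let $A$ be a C$^*$-algebra, $a\in A$ and $0\leq\theta\leq1$.
\begin{enumerate}
\item[$(a)$] The function $(f_1,f_2)\mapsto|a|_{\theta,f_1,f_2}^2$ is increasing, concave and upper semicontinuous on $Q(A)\times Q(A)$.
\item[$(b)$] If $\pi:A\to M$ is a $*$-homomorphism and $\varphi,\psi\in M_*^+$, then $|\pi(a)|_{\theta,\varphi,\psi}\leq|a|_{\theta,\varphi\circ\pi,\psi\circ\pi}$.
\item[$(c)$] If $f_1,f_2\in Q(A)$ and $f_1',f_2'\in Q(A')$, then on the algebraic tensor product of $A$ and $A'$, the seminorm $|\cdot|_{\theta,f_1\otimes f_1',f_2\otimes f_2'}$ is the Hilbert space tensor product of $|\cdot|_{\theta,f_1,f_2}$ and $|\cdot|_{\theta,f_1',f_2'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear for $\theta=0,1$, so let $0<\theta<1$.

$(a)$. The function $(f_1,f_2)\mapsto K_t(a;f_1,f_2)$ is an infimum of increasing, affine, continuous functions, so it has the three properties. The first two pass to the integral \eqref{eq:K2}. Since $K_t(a)$ increases with $t$ and is at most $\min\{1,t\}\|a\|^2$, that integral is the infimum, over $0<t_0<\cdots<t_N$, of the upper sums
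\[
\sum_{j=1}^NK_{t_j}(a)\int_{t_{j-1}}^{t_j}s^{-\theta-1}ds+\|a\|^2\int_{(0,\infty)\setminus[t_0,t_N]}\min\{1,s\}\,s^{-\theta-1}ds .
\]
Hence it is upper semicontinuous too.

$(b)$. Applying $\pi$ to the decompositions of $a$ gives $K_t(\pi(a);\varphi,\psi)\leq K_t(a;\varphi\circ\pi,\psi\circ\pi)$. Now use \eqref{eq:K2}.

$(c)$. We may compute in $A^{**}\bar\otimes A'^{**}$. There the relative modular operator of the two product functionals is the tensor product of the relative modular operators of the factors.
\end{proof}

For a tuple $\ba=(a_1,\ldots,a_m)$ in $A$ and $0\leq\theta\leq1$, define
\[
\|\ba\|_\theta:=\sup_{f_1,f_2\in Q(A)}\Big(\sum_i|a_i|_{\theta,f_1,f_2}^2\Big)^{1/2},\qquad
[\ba]_\theta:=\|\ba\|_0^{1-\theta}\|\ba\|_1^\theta .
\]
Thus $\|\ba\|_0=\|\sum a_ia_i^*\|^{1/2}$ and $\|\ba\|_1=\|\sum a_i^*a_i\|^{1/2}$ are the row and the column norm. The intermediate norms come from Pisier's work on interpolation between these two (cf.\ \cite{Pi2,Pi3}). By \eqref{eq:K1} and H\"older's inequality,
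\begin{equation}\label{eq:weakstrong}
\|\ba\|_\theta\leq[\ba]_\theta .
\end{equation}
For tuples $\ba$ in $A$ and $\bb$ in $B$ of equal length we write $u(\ba,\bb):=\sum_iu(a_i,b_i)$. For tuples $\ba$ in $A$ and $\ba'$ in $A'$ we write $\ba\otimes\ba':=(a_i\otimes a_j')_{i,j}$. Note that
\[
(u\otimes v)(\ba\otimes\ba',\bb\otimes\bb')=u(\ba,\bb)\,v(\ba',\bb').
\]

\begin{lemma}\label{le:pietsch}
Let $u:A\times B\to\mathbb C$ be a bilinear form, $0\leq\theta\leq1$ and $0\leq\kappa<\infty$. There exist states for which \eqref{eq:main} holds if and only if
\begin{equation}\label{eq:tuples}
|u(\ba,\bb)|\leq\kappa\,\|\ba\|_\theta\|\bb\|_{1-\theta}
\end{equation}
for all tuples $\ba$ in $A$ and $\bb$ in $B$ of equal length.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:main} is $\kappa|a|_{\theta,f_1,f_2}|b|_{1-\theta,g_2,g_1}$, so \eqref{eq:main} implies \eqref{eq:tuples} by the Cauchy-Schwarz inequality. Conversely, assume \eqref{eq:tuples}, and consider on $Q(A)^2\times Q(B)^2$ the functions
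\[
\Psi_{\ba,\bb}(f_1,f_2,g_1,g_2):=\frac\kappa2\sum_i\big(|a_i|_{\theta,f_1,f_2}^2+|b_i|_{1-\theta,g_2,g_1}^2\big)-\operatorname{Re}u(\ba,\bb).
\]
They form a convex cone, they are concave and upper semicontinuous by Lemma \ref{le:props}$(a)$, and each has a non-negative maximum. By the minimax theorem there is a point at which all of them are non-negative. Take tuples of length one, replace $(a,b)$ by $(za,|z|^{-1}b)$, and optimize over $z\in\mathbb C\setminus\{0\}$. This gives \eqref{eq:main} with functionals in $Q(A)$ and $Q(B)$. By monotonicity they may be replaced by states dominating them.
\end{proof}

\begin{lemma}\label{le:mult}
For tuples $\ba$ in $A$ and $\ba'$ in $A'$ and $0\leq\theta\leq1$, we have $\|\ba\otimes\ba'\|_\theta\leq\|\ba\|_\theta\|\ba'\|_\theta$ in $A\otimes_{\min}A'$.
\end{lemma}

\begin{proof}
For $\theta=0,1$ it is clear that equality holds. Let $0<\theta<1$, $p:=1/\theta$ and $M:=(A\otimes_{\min}A')^{**}$. There are $*$-homomorphisms $\pi:A\to M$ and $\pi':A'\to M$ with $\pi(a)\pi'(a')=a\otimes a'$. Define positive maps on $L_p(M)$ by
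\[
\Phi(h):=\sum_i\pi(a_i)h\pi(a_i)^*,\qquad\Phi'(h):=\sum_j\pi'(a_j')h\pi'(a_j')^* .
\]
As $\varphi$ and $\psi$ run through the elements of $M_*^+$ of norm at most one, $\psi^\theta$ and $\varphi^{1-\theta}$ run through the positive parts of the unit balls of $L_p(M)$ and of its dual, respectively. By Lemma \ref{le:props}$(b)$,
\[
\operatorname{tr}\big(\varphi^{1-\theta}\Phi(\psi^\theta)\big)=\sum_i|\pi(a_i)|_{\theta,\varphi,\psi}^2\leq\|\ba\|_\theta^2 .
\]
Hence $\|\Phi(h)\|_p\leq\|\ba\|_\theta^2\|h\|_p$ for all $h\geq0$, and similarly for $\Phi'$. It follows that
\[
\sum_{i,j}|a_i\otimes a_j'|_{\theta,\varphi,\psi}^2=\operatorname{tr}\big(\varphi^{1-\theta}\Phi(\Phi'(\psi^\theta))\big)\leq\|\ba\|_\theta^2\|\ba'\|_\theta^2 .\qedhere
\]
\end{proof}

We can now prove the upper estimate in the main theorems.

\begin{prop}\label{pr:upper}
Let $u$ and $v$ be non-zero bounded bilinear forms on C$^*$-algebras, and let $0\leq\theta\leq1$. Then
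\[
\|u\|_{\jcb}\leq\|u\|_\theta\qquad\text{and}\qquad\|u\otimes v\|_\theta=\|u\|_\theta\|v\|_\theta .
\]
\end{prop}

\begin{proof}
Let $x\in M_m(A)$ and $y\in M_m(B)$ be contractions, and let $\xi,\eta\in\mathbb C^m\otimes\mathbb C^m$ be unit vectors. After multiplying $x$ and $y$ on both sides by scalar unitaries, we may assume that $\xi=\sum\xi_je_j\otimes e_j$ and $\eta=\sum\eta_ie_i\otimes e_i$ with $\xi_j,\eta_i\geq0$. Then
\[
\langle u_m(x,y)\xi,\eta\rangle=\sum_{i,j}\eta_i\xi_j\,u(x_{ij},y_{ij})=u(\ba,\bb),
\]
where $a_{ij}:=\eta_i^{1-\theta}\xi_j^\theta x_{ij}$ and $b_{ij}:=\eta_i^\theta\xi_j^{1-\theta}y_{ij}$. For $f_1,f_2\in Q(A)$, the second inequality in \eqref{eq:K1} (which is trivial for $\theta=0,1$) and H\"older's inequality give
\[
\sum_{i,j}|a_{ij}|_\theta^2\leq\Big(\sum_{i,j}\eta_i^2f_1(x_{ij}x_{ij}^*)\Big)^{1-\theta}\Big(\sum_{i,j}\xi_j^2f_2(x_{ij}^*x_{ij})\Big)^\theta\leq1,
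\]
because the rows and columns of $x$ are contractions. So $\|\ba\|_\theta\leq1$, and in the same way $\|\bb\|_{1-\theta}\leq1$. By Lemma \ref{le:pietsch}, $\|u\|_{\jcb}\leq\|u\|_\theta$.

The norm of a bilinear form on Hilbert spaces is multiplicative under Hilbert space tensor products. Hence Lemma \ref{le:props}$(c)$ shows that $\|u\otimes v\|_\theta\leq\|u\|_\theta\|v\|_\theta$. For the opposite inequality, evaluate $u\otimes v$ on tuples $\ba\otimes\ba'$ and $\bb\otimes\bb'$, and apply Lemmas \ref{le:pietsch} and \ref{le:mult}.
\end{proof}

The lower estimate is obtained in two steps. The first one produces the parameter $\theta$, together with a weak form of \eqref{eq:tuples}.

\begin{prop}\label{pr:theta}
Let $\mathcal V$ be a family of bilinear forms on C$^*$-algebras that is closed under tensor products, and assume that $\|v\|_{\jcb}\leq1$ for all $v\in\mathcal V$. Then there is $\theta\in[0,1]$ such that
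\begin{equation}\label{eq:weak}
|v(\ba,\bb)|\leq[\ba]_\theta[\bb]_{1-\theta}
\end{equation}
for all $v\in\mathcal V$ and all tuples $\ba,\bb$ of equal length.
\end{prop}

\begin{proof}
Let $S\subseteq\mathbb R^2$ be the set of all points
\[
(s_0,s_1)=\Big(\log\frac{\|\ba\|_0\|\bb\|_1}{|v(\ba,\bb)|}\,,\ \log\frac{\|\ba\|_1\|\bb\|_0}{|v(\ba,\bb)|}\Big),
\]
where $v\in\mathcal V$ and $v(\ba,\bb)\neq0$. We may assume that $S\neq\emptyset$. Row and column norms are multiplicative under tensor products of tuples, so $S+S\subseteq S$. By \eqref{eq:ER} and the Cauchy-Schwarz inequality,
\[
|v(\ba,\bb)|\leq\|\ba\|_0\|\bb\|_1+\|\ba\|_1\|\bb\|_0 .
\]
Thus $\max\{s_0,s_1\}\geq-\log2$ on $S$.

Let $s$ be a convex combination of points of $S$ with rational coefficients. Then $Ns\in S$ for arbitrarily large integers $N$, and therefore $\max\{s_0,s_1\}\geq0$. By continuity, the convex hull of $S$ does not meet the open quadrant $\{s_0<0,\ s_1<0\}$. Choose a non-zero linear functional whose infimum on $S$ is at least its supremum on this quadrant. Its coefficients must be non-negative, and the supremum is then $0$. After normalization we obtain $\theta\in[0,1]$ with $(1-\theta)s_0+\theta s_1\geq0$ on $S$, which is \eqref{eq:weak}.
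\end{proof}

For the second step we need a converse of \eqref{eq:weakstrong}, up to a logarithm of the length of the tuple. We use the usual discretization from real interpolation. Related logarithmic estimates occur in \cite{PS} and \cite{Ju}.

\begin{lemma}\label{le:decomp}
Let $0\leq\theta\leq1$, and let $\ba$ be an $m$-tuple in $A$ with $\|\ba\|_\theta\leq1$. Then $\ba$ is a finite sum of $m$-tuples $\ba^{(j)}$ in $A$ such that
\[
\sum_j[\ba^{(j)}]_\theta\leq16+6\log_2m .
\]
\end{lemma}

\begin{proof}
We may assume that $0<\theta<1$. For $t>0$, the minimax theorem and \eqref{eq:K1} give
\[
\inf_{\ba=\ba'+\ba''}\big(\|\ba'\|_0^2+t\|\ba''\|_1^2\big)=\max_{f_1,f_2\in Q(A)}\sum_iK_t(a_i;f_1,f_2)\leq t^\theta .
\]
Taking $t=4^k$ with $k\in\mathbb Z$, we find decompositions $\ba=\ba_k'+\ba_k''$ satisfying
\[
\|\ba_k'\|_0\leq2\cdot2^{k\theta},\qquad\|\ba_k''\|_1\leq2\cdot2^{-k(1-\theta)} .
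\]
Put $\bd_k:=\ba_{k+1}'-\ba_k'=\ba_k''-\ba_{k+1}''$. Then $\|\bd_k\|_0\leq6\cdot2^{k\theta}$ and $\|\bd_k\|_1\leq6\cdot2^{-k(1-\theta)}$, so $[\bd_k]_\theta\leq6$.

Let $N$ be the least integer with $2^N\geq\sqrt m$. The row and column norms of an $m$-tuple differ by a factor of at most $\sqrt m$. Hence
\[
[\ba_{-N}']_\theta\leq m^{\theta/2}\|\ba_{-N}'\|_0\leq2,\qquad[\ba_N'']_\theta\leq m^{(1-\theta)/2}\|\ba_N''\|_1\leq2 .
\]
For the decomposition $\ba=\ba_{-N}'+\sum_{k=-N}^{N-1}\bd_k+\ba_N''$, the sum in question is therefore at most $4+12N\leq16+6\log_2m$.
\end{proof}

\begin{prop}\label{pr:strong}
Let $u:A\times B\to\mathbb C$ be a bilinear form all of whose tensor powers are bounded, and let $0\leq\theta\leq1$. If \eqref{eq:weak} holds for $v=u^{\otimes n}$ for every $n\geq1$, then $\|u\|_\theta\leq1$.
\end{prop}

\begin{proof}
Let $\ba$ and $\bb$ be $m$-tuples with $\|\ba\|_\theta\leq1$ and $\|\bb\|_{1-\theta}\leq1$. By Lemma \ref{le:mult}, the $m^n$-tuples $\ba^{\otimes n}$ and $\bb^{\otimes n}$ satisfy the same bounds. Decompose them as $\sum_j\ba^{(j)}$ and $\sum_l\bb^{(l)}$ by Lemma \ref{le:decomp}, with the parameters $\theta$ and $1-\theta$, respectively. Then
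\[
|u(\ba,\bb)|^n=\big|u^{\otimes n}(\ba^{\otimes n},\bb^{\otimes n})\big|\leq\sum_{j,l}[\ba^{(j)}]_\theta[\bb^{(l)}]_{1-\theta}\leq(16+6n\log_2m)^2 .
\]
Taking $n$-th roots and letting $n\to\infty$, we get $|u(\ba,\bb)|\leq1$. The assertion follows from Lemma \ref{le:pietsch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:family}]
The implication $(ii)\Rightarrow(i)$ follows from Proposition \ref{pr:upper}. Assume $(i)$, and let $\mathcal V$ consist of all finite tensor products of members of $\mathcal U$. Choose $\theta$ by Proposition \ref{pr:theta}. Since $\mathcal V$ contains all tensor powers of each $u\in\mathcal U$, Proposition \ref{pr:strong} gives $\|u\|_\theta\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $u\neq0$. By Proposition \ref{pr:upper}, $\|u^{\otimes n}\|_{\jcb}\leq\|u\|_\theta^n$, and hence $\rho(u)\leq\|u\|_\theta$ for every $\theta$. This settles the case $\rho(u)=\infty$. If $\rho(u)<\infty$, then by \eqref{eq:rho} the family consisting of the single form $u/\rho(u)$ satisfies condition $(i)$ of Theorem \ref{th:family}. Thus $\|u\|_\theta\leq\rho(u)$ for some $\theta$.
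\end{proof}

\section{Applications}

We first show that every value of $\theta$ is needed.

\begin{exam}\label{ex:all}\rm
Let $r_k$ and $c_k$ be the forms in \eqref{eq:rc}. In \eqref{eq:main}, take $f_1=g_1=e_{11}$ and $f_2=g_2=k^{-1}1$. This shows that $\|r_k\|_\theta\leq k^\theta$. For $\ba=(e_{1i})_i$ and $\bb=(e_{i1})_i$ we have $r_k(\ba,\bb)=k$ and $[\ba]_\theta[\bb]_{1-\theta}=k^{1-\theta}$. By \eqref{eq:weakstrong}, and by the symmetric argument for $c_k$,
\begin{equation}\label{eq:rcnorm}
\|r_k\|_\theta=k^\theta,\qquad\|c_k\|_\theta=k^{1-\theta}.
\end{equation}

Next, let $u\oplus v$ denote the form $u(a,b)+v(a',b')$ on $(A\oplus A')\times(B\oplus B')$. If $\|\ba\|_\theta\leq1$ in $A$ and $\|\ba'\|_\theta\leq1$ in $A'$, then the concatenation of $\ba$ and $\ba'$ has norm at most one in $A\oplus A'$. Indeed, $p^{1-\theta}q^\theta+(1-p)^{1-\theta}(1-q)^\theta\leq1$ for $p,q\in[0,1]$. By Lemma \ref{le:pietsch} it follows that $\|u\oplus v\|_\theta=\|u\|_\theta+\|v\|_\theta$.

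Given $\sigma\in[0,1]$, the form $u_\sigma:=2^{-1-\sigma}r_2\oplus2^{\sigma-2}c_2$ therefore satisfies
\[
\|u_\sigma\|_\theta=\tfrac12\big(2^{\theta-\sigma}+2^{\sigma-\theta}\big),
\]
which is at most one only for $\theta=\sigma$. So none of the classes $\{u:\|u\|_\theta\leq1\}$ contains another. By Theorem \ref{th:family} and Proposition \ref{pr:upper}, they are exactly the maximal classes of jointly completely contractive forms that are closed under tensor products.

Note also that $u=r_k\oplus c_k$ has $\|u\|_{\jcb}\leq2$ and $\|u\|_{\cb}=\|u^t\|_{\cb}=k+1$, whereas $\rho(u)=2\sqrt k$. Thus $\rho$ is equivalent neither to $\|u\|_{\jcb}$ nor to the obvious upper bound $\min\{\|u\|_{\cb},\|u^t\|_{\cb}\}$.
\end{exam}

The next result characterizes the norms $\|\cdot\|_\theta$ without reference to states. It is in the spirit of Strassen's asymptotic spectrum \cite{St}, and of the characterization of the $\ell_p$-norms by Aubrun and Nechita \cite{AN}.

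\begin{prop}\label{pr:unique}
Suppose that for each pair of finite-dimensional C$^*$-algebras we are given a norm $\nu$ on the space of bilinear forms on that pair. The following are equivalent:
\begin{enumerate}
\item[$(i)$] For all $u$ and $v$, we have $\nu(u\otimes v)=\nu(u)\nu(v)$ and
\[
\|u\|_{\jcb}\leq\nu(u)\leq\max\{\|u\|_{\cb},\|u^t\|_{\cb}\}.
\]
\item[$(ii)$] There is $\theta\in[0,1]$ such that $\nu(u)=\|u\|_\theta$ for all $u$.
\end{enumerate}
\end{prop}

\begin{proof}
$(ii)\Rightarrow(i)$. In view of Proposition \ref{pr:upper}, only the upper bound needs proof. If $\|u\|_0\leq1$ and $\|u\|_1\leq1$, then each $u^{\otimes n}$ satisfies \eqref{eq:weak} with the parameters $0$ and $1$. Taking a geometric mean, we see that it satisfies \eqref{eq:weak} with the parameter $\theta$. So $\|u\|_\theta\leq1$ by Proposition \ref{pr:strong}.

$(i)\Rightarrow(ii)$. Theorem \ref{th:family}, applied to $\{u:\nu(u)\leq1\}$, yields $\theta$ such that $\|\cdot\|_\theta\leq\nu$. We claim that for every form $v\neq0$,
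\begin{equation}\label{eq:nu}
\nu(v)\leq2\|v\|_0^{1-\theta}\|v\|_1^\theta .
\end{equation}
Suppose that $\|v\|_1\geq\|v\|_0$, and put $k:=\lceil\|v\|_1/\|v\|_0\rceil\leq2\|v\|_1/\|v\|_0$. By \eqref{eq:rcnorm},
\[
k^{1-\theta}\nu(v)\leq\nu(v\otimes c_k)\leq\max\{k\|v\|_0,\|v\|_1\}=k\|v\|_0,
\]
which gives \eqref{eq:nu}. If $\|v\|_0\geq\|v\|_1$, use $r_k$ with $k:=\lceil\|v\|_0/\|v\|_1\rceil$ in the same way.

Now let $u:A\times B\to\mathbb C$ satisfy $\|u\|_\theta<1$. By monotonicity, \eqref{eq:main} holds with $\kappa=1$ for some faithful states. It then holds for $u^{\otimes n}$ with the $n$-th tensor powers of these states. Let $E_\lambda$ be the spectral projections of the operator $a\mapsto f_1^{\otimes n}a(f_2^{\otimes n})^{-1}$ on $A^{\otimes n}$, and let $F_\mu$ be those of $b\mapsto g_2^{\otimes n}b(g_1^{\otimes n})^{-1}$ on $B^{\otimes n}$. These projections are orthogonal for each of the norms $|\cdot|_t$, $0\leq t\leq1$, defined by the same states. Moreover,
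\[
|E_\lambda a|_\theta=\lambda^{(t-\theta)/2}|E_\lambda a|_t,\qquad|F_\mu b|_{1-\theta}=\mu^{(\theta-t)/2}|F_\mu b|_{1-t}.
\]
Hence the form $v_{\lambda\mu}(a,b):=u^{\otimes n}(E_\lambda a,F_\mu b)$ satisfies $\|v_{\lambda\mu}\|_t\leq(\lambda/\mu)^{(t-\theta)/2}$, and \eqref{eq:nu} gives $\nu(v_{\lambda\mu})\leq2$. There are at most $(n+1)^d$ pairs $(\lambda,\mu)$, where $d:=\dim A+\dim B$. So $\nu(u)^n=\nu(u^{\otimes n})\leq2(n+1)^d$ for all $n$, and therefore $\nu(u)\leq1$.
\end{proof}

Let $T$ be a completely bounded map from a C$^*$-algebra $A$ into Pisier's operator Hilbert space $OH(I)$ (cf.\ \cite{Pi3}). By \cite{PS} and \cite{HM}, there are states $f_1,f_2$ on $A$ with
\[
\|Ta\|\leq\sqrt2\,\|T\|_{\cb}\,f_1(aa^*)^{1/4}f_2(a^*a)^{1/4}.
\]
Junge \cite{Ju} showed that the product $f_1(aa^*)^{1/4}f_2(a^*a)^{1/4}$ cannot be replaced by the smaller Hilbertian seminorm $\|f_1^{1/4}af_2^{1/4}\|_2$, with any universal constant. The next corollary identifies the maps for which the replacement is possible. We regard $T^{\otimes n}$ as a map from the $n$-th minimal tensor power of $A$ into $OH(I^n)$.

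\begin{cor}\label{co:OH}
Let $T:A\to OH(I)$ be a bounded linear map. Then $\lim_n\|T^{\otimes n}\|_{\cb}^{1/n}$ is the least $\kappa\in[0,\infty]$ for which there are states $f_1,f_2$ on $A$ with
\begin{equation}\label{eq:OH}
\|Ta\|\leq\kappa\,\|f_1^{1/4}af_2^{1/4}\|_2,\qquad a\in A .
\end{equation}
\end{cor}

\begin{proof}
Let $\bar A$ be the conjugate C$^*$-algebra, and define $v$ on $A\times\bar A$ by $v(a,\bar b):=\langle Ta,Tb\rangle$. Then $\|v\|_{\jcb}=\|T\|_{\cb}^2$ (cf.\ \cite{PS}, proof of Corollary 3.4). The form associated with $T^{\otimes n}$ is $v^{\otimes n}$, so the limit in the statement is $\rho(v)^{1/2}$. If \eqref{eq:OH} holds, then $\rho(v)\leq\|v\|_{1/2}\leq\kappa^2$.

For the converse we may assume that $\rho(v)=1$. By Proposition \ref{pr:theta} there is $\theta$ such that
\[
v^{\otimes n}(\ba,\bar\ba)\leq[\ba]_\theta[\ba]_{1-\theta}=[\ba]_{1/2}^2
\]
for all $n$ and $\ba$. By the Cauchy-Schwarz inequality, every $v^{\otimes n}$ satisfies \eqref{eq:weak} with the parameter $1/2$. Hence $\|v\|_{1/2}\leq1$ by Proposition \ref{pr:strong}. Thus there are states $f_1',f_2',f_1'',f_2''$ on $A$ such that
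\[
\|Ta\|^2\leq|a|_{1/2,f_1',f_2'}\,|a|_{1/2,f_1'',f_2''}\leq\tfrac12\big(|a|_{1/2,f_1',f_2'}^2+|a|_{1/2,f_1'',f_2''}^2\big).
\]
By concavity, \eqref{eq:OH} holds with $\kappa=1$ and $f_j:=(f_j'+f_j'')/2$.
\end{proof}

We turn to forms in several variables. A $k$-linear form $u:A_1\times\cdots\times A_k\to\mathbb C$ is called \emph{Hermitian} if $u(a_1^*,\ldots,a_k^*)=\overline{u(a_1,\ldots,a_k)}$. The amplifications $u_m$, with values in $M_m^{\otimes k}$, and the norm $\|u\|_{\jcb}$ are defined as for $k=2$. The following elementary result does not depend on Section 2.

\begin{prop}\label{pr:multi}
Let $u$ be a bounded Hermitian $k$-linear form on C$^*$-algebras. Then
\[
\lim_{n\to\infty}\|u^{\otimes n}\|_{\jcb}^{1/n}=\lim_{n\to\infty}\|u^{\otimes n}\|^{1/n}.
\]
\end{prop}

\begin{proof}
Both limits exist by supermultiplicativity. Denote the second one by $\rho_0(u)$; it is clearly at most the first. For $x\in M_m(A)$ and $y\in M_m(A')$, put
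\[
x\odot y:=\Big[\sum_lx_{il}\otimes y_{lj}\Big]_{i,j}\in M_m(A\otimes_{\min}A').
\]
This is the product of $[x_{ij}\otimes1]$ and $[1\otimes y_{ij}]$, so $\|x\odot y\|\leq\|x\|\|y\|$. Comparing matrix entries, we find that for $k$-linear forms $u$ and $v$,
\[
u_m(x_1,\ldots,x_k)\,v_m(y_1,\ldots,y_k)=(u\otimes v)_m(x_1\odot y_1,\ldots,x_k\odot y_k).
\]
Let $x_s\in M_m(A_s)$ be contractions, and set $H:=u_m(x_1,\ldots,x_k)$. Since $u$ is Hermitian, $H^*=u_m(x_1^*,\ldots,x_k^*)$. Therefore $(H^*H)^n=(u^{\otimes2n})_m(X_1,\ldots,X_k)$, where $X_s:=x_s^*\odot x_s\odot\cdots\odot x_s^*\odot x_s$ is a contraction. Each of the $m^k$ diagonal entries of this matrix is a value of $u^{\otimes2n}$ on $k$ contractions. Hence
\[
\|H\|^{2n}\leq\operatorname{Tr}\big((H^*H)^n\big)\leq m^k\|u^{\otimes2n}\| .
\]
Letting $n\to\infty$ with $m$ fixed, we obtain $\|u\|_{\jcb}\leq\rho_0(u)$. Applied to the Hermitian form $u^{\otimes n}$, this gives $\|u^{\otimes n}\|_{\jcb}\leq\rho_0(u)^n$.
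\end{proof}

\begin{cor}\label{co:herm}
Let $u$ be a bounded Hermitian bilinear form on C$^*$-algebras. Then
\[
\lim_{n\to\infty}\|u^{\otimes n}\|^{1/n}=\lim_{n\to\infty}\|u^{\otimes n}\|_{\jcb}^{1/n}=\|u\|_{1/2}.
\]
\end{cor}

\begin{proof}
By Propositions \ref{pr:multi} and \ref{pr:upper}, it suffices to show that $\rho(u)=1$ implies $\|u\|_{1/2}\leq1$. Choose $\theta$ by Proposition \ref{pr:theta} for the tensor powers of $u$. Apply \eqref{eq:weak} to $(\ba,\bb)$ and to the tuples of adjoints $(\ba^*,\bb^*)$, and multiply the two inequalities. Since $[\ba^*]_\theta=[\ba]_{1-\theta}$, we obtain $|u^{\otimes n}(\ba,\bb)|\leq[\ba]_{1/2}[\bb]_{1/2}$. Now apply Proposition \ref{pr:strong}.
\end{proof}

Finally, we translate these results into the language of games. Three kinds of games are relevant.

A rank-one quantum game $G$ is described by a bilinear form $u_G$ on a pair of matrix algebras. Its entangled value is $\omega^*(G)=\|u_G\|_{\jcb}^2$, and its $n$-fold parallel repetition $G^n$ corresponds to $u_G^{\otimes n}$ (cf.\ \cite{CJPP}).

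A quantum XOR game (cf.\ \cite{RV2}) is described by a Hermitian bilinear form $u_G$ on matrix algebras, and a $k$-player XOR game by a Hermitian $k$-linear form $u_G$ on finite-dimensional commutative C$^*$-algebras. In both cases, the bias $\beta(G)$ without entanglement is the supremum of $u_G$ over self-adjoint contractions. The entangled bias $\beta^*(G)$ is the supremum of $\|(u_G)_m(x_1,\ldots,x_k)\|$ over all $m$ and all self-adjoint contractions $x_s$. The XOR of $n$ copies of $G$, denoted by $G^{\oplus n}$, corresponds to $u_G^{\otimes n}$.

\begin{cor}\label{co:games}
\begin{enumerate}
\item[$(a)$] For every rank-one quantum game $G$,
\[
\lim_{n\to\infty}\omega^*(G^n)^{1/n}=\min_{0\leq\theta\leq1}\|u_G\|_\theta^2 .
\]
\item[$(b)$] For every quantum XOR game $G$,
\[
\lim_{n\to\infty}\beta(G^{\oplus n})^{1/n}=\lim_{n\to\infty}\beta^*(G^{\oplus n})^{1/n}=\|u_G\|_{1/2}.
\]
\item[$(c)$] For every XOR game $G$, with any number of players,
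\[
\lim_{n\to\infty}\beta(G^{\oplus n})^{1/n}=\lim_{n\to\infty}\beta^*(G^{\oplus n})^{1/n}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part $(a)$ is Theorem \ref{th:main}. For a game of either of the other two kinds, with $k$ players, splitting each variable into its real and imaginary parts gives
\[
2^{-k}\|u_G^{\otimes n}\|\leq\beta(G^{\oplus n})\leq\beta^*(G^{\oplus n})\leq\|u_G^{\otimes n}\|_{\jcb}.
\]
Hence $(b)$ follows from Corollary \ref{co:herm}, and $(c)$ from Proposition \ref{pr:multi}.
\end{proof}

\begin{rem}\rm
For two players, part $(c)$ is known. It follows from Grothendieck's theorem and the multiplicativity of the entangled bias, proved by Cleve, Slofstra, Unger and Upadhyay \cite{CSUU}. For three players the ratio $\beta^*(G)/\beta(G)$ is unbounded \cite{PWPVJ}. Part $(c)$ shows that along the XOR powers of any fixed game this ratio nevertheless grows subexponentially.
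\end{rem}

\end{document}
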